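\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Cat}{\mathrm{Cat}}

\title{A short proof of the bijection for covered maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{covered map} is a map on an orientable surface in which a one-face spanning submap is distinguished. Bernardi and Chapuy constructed a bijection which sends a covered map of genus $g$ with $n$ edges to a plane tree with $n$ edges together with a one-face bipartite map of genus $g$ with $n+1$ edges. We give a short self-contained proof of their theorem, for the same mapping and with the same correspondence of parameters. The properties of the bipartite map come from one identity on restricted permutations, and an elementary count replaces the verification of the inverse constructions.
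\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

All maps in this paper are rooted and drawn on orientable surfaces. Those with one face are called \emph{unicellular}. Choosing in a map a unicellular submap which contains all the vertices gives a \emph{covered map}. On the sphere this submap is a spanning tree, while on other surfaces it may have positive genus.

Bernardi and Chapuy~\cite{BC} defined a mapping $\Psi$ which decomposes a covered map into a plane tree and a bipartite unicellular map, and they proved that it is a bijection (Theorem~\ref{thm:main} below). Their construction extends the planar bijection by which Bernardi~\cite{Be} explained Mullin's formula~\cite{Mu} for tree-rooted maps. It also connects the formulas of Harer and Zagier~\cite{HZ} and of Jackson~\cite{Ja}. We give a shorter proof of their theorem, based on two observations.

The mapping $\Psi$ orients the edges, and then cuts the vertices so that each piece keeps one ingoing half-edge. The result is a tree, and the cuts are recorded by a permutation $\pi_\circ$ of the ingoing half-edges. The first observation is that the vertex- and face-permutations $\si,\phi$ of the map are related to those of the tree, $\tau,\varphi$, by
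\[
\si=\tau\cdot\pi_\circ,\qquad \phi=\varphi\cdot\al\pi_\circ\al,
\]
where $\al$ exchanges the two halves of each edge. The factor $\al\pi_\circ\al$ moves only outgoing half-edges, so it can be pulled out when $\phi$ is restricted to these. It follows at once that the bipartite map has one face because the tree has one face.

The second observation is that, when all genera are taken together, both sides of the correspondence are easily seen to have $(2n)!/n!$ elements. It is therefore enough to prove that $\Psi$ is injective. In~\cite[Section~6]{BC}, an inverse is constructed for each of the two steps of $\Psi$, shown to terminate or to take admissible values, and composed with that step in both orders. None of this is needed here, and we still obtain the explicit inverse at the end. The only outside facts we use are the encoding of maps by permutations, Euler's formula, and the number $\Cat(n)=\frac{(2n)!}{n!(n+1)!}$ of plane trees with $n$ edges.

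Several ingredients come from~\cite{BC}, and are reproved below. Lemma~\ref{lem:restrict} is a variant of their Lemma~3.2, which they apply to the tour of the submap. The encoding of covered maps in Section~\ref{sec:count} is theirs, and the total $(2n)!/n!$ appears in their introduction as an illustration of the theorem. Proposition~\ref{prop:orient} and the count of the vertices of the tree condense arguments of their Section~6, where a form of our Equation~\eqref{eq:mobile} is also proved. What is new is the derivation of~\eqref{eq:mobile} from the factorization of $\phi$, and the use of the total count to dispense with the surjectivity proofs.

Two other lines of work are related. The orientation step is an instance of the last-exit construction in the BEST theorem~\cite{AB}, because unicellular spanning submaps correspond to Eulerian tours of the medial digraph (a result of Bouchet, see~\cite[Section~5]{To}). Chapuy, F\'eray and Fusy~\cite{CFF} gave another proof of the counting identity implied by $\Psi$. It uses their model of trees decorated with permutations, which rests on Chapuy's recursive decomposition of unicellular maps, and it does not show that $\Psi$ is bijective.

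Sections~\ref{sec:defs} and~\ref{sec:count} contain the definitions and the two counts. The mapping $\Psi$ and the theorem are stated in Section~\ref{sec:bij}, and the enumerative consequences are recalled in Section~\ref{sec:enum}. The theorem is proved in Section~\ref{sec:proofs}.

\section{Definitions}\label{sec:defs}

\titre{Maps.} Permutations are composed from right to left. A \emph{map} with $n$ edges is a triple $M=(X,\si,\al)$, where $|X|=2n+1$, $\si$ is a permutation of $X$, $\al$ is an involution of $X$ with a single fixed point $*$, and the triple is \emph{connected}, meaning that $\si$ and $\al$ act transitively. The elements of $H=X\setminus\{*\}$ are the \emph{half-edges}, and $*$ is an arrow placed in the root-corner. This is the usual encoding~\cite{LZ} with the arrow inserted just before the root half-edge $\si(*)$.

The \emph{vertices}, \emph{edges} and \emph{faces} are respectively the cycles of $\si$, the $2$-cycles of $\al$, and the cycles of $\phi=\si\al$. The numbers $v(M)$ of vertices and $f(M)$ of faces are related to the genus $g(M)\geq0$ by Euler's formula
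\[
v(M)-n+f(M)=2-2g(M).
\]
A \emph{plane tree} is a unicellular map of genus $0$. Maps are considered up to relabelling, and all constructions below commute with relabelling.

Bipartite maps are colored in white and black, with a white root-vertex. We encode them in the usual way by triples $(E,w,b)$, where $E$ is the set of edges, one of which is the root, and the permutations $w$ and $b$ give the rotations around the white and the black vertices. These two permutations act transitively, and the faces correspond to the cycles of $wb$.

\titre{Restrictions.} Let $p$ be a permutation of $X$ and let $Y\subseteq X$. The \emph{restriction} $p_{|Y}$ sends $y\in Y$ to the first of $p(y),p^2(y),\ldots$ which lies in $Y$. Its cycles correspond to the cycles of $p$ meeting $Y$. In a product with permutations of $X$, it is extended by the identity outside $Y$.

\begin{lemma}\label{lem:restrict}
Let $p,q$ be permutations of $X$, where $q$ fixes every element outside $Y$. Then $(pq)_{|Y}=p_{|Y}\,q_{|Y}$, and $pq$ and $p$ have the same cycles disjoint from $Y$.
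\end{lemma}

\begin{proof}
The permutations $pq$ and $p$ agree outside $Y$, which gives the second claim. It also shows that the iterates of $y\in Y$ under $pq$ are $p(q(y)),p^2(q(y)),\ldots$ up to the first return to $Y$. As $q(y)\in Y$, this return is at $p_{|Y}(q(y))$.
\end{proof}

\titre{Covered maps and motion functions.} Let $S\subseteq H$ be a union of edges of $M$, and let $S'=S\cup\{*\}$. The pair $(M,S)$ is a \emph{covered map} if every vertex of $M$ meets $S'$ and the \emph{submap} $(S',\si_{|S'},\al_{|S'})$ is a unicellular map. The \emph{motion function} of $(M,S)$ is $\theta=\si\al_{|S}$. It follows the edges in $S$ and crosses the other ones.

\titre{Orientations.} An \emph{orientation} is a partition $H=I\uplus O$ into \emph{ingoing} and \emph{outgoing} half-edges, with $\al(I)=O$. We write $I'=I\cup\{*\}$ and $O'=O\cup\{*\}$, so that $\al(I')=O'$.

\section{Covered maps and bipartite unicellular maps as permutations.}\label{sec:count}

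\begin{lemma}\label{lem:covered}
A pair $(M,S)$ is a covered map if and only if $\theta$ is cyclic. There are $(2n)!/n!$ covered maps with $n$ edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restrict}, $\theta_{|S'}=\si_{|S'}\al_{|S'}$ is the face-permutation of the submap, and the cycles of $\theta$ which miss $S'$ are the vertices which miss $S'$. A triple with a cyclic face-permutation is connected, so the first claim follows.

Hence a covered map has a unique labelling for which $\theta=(1,2,\ldots,2n,*)$. It is then determined by the perfect matching $\al$ of $\{1,\ldots,2n\}$ and by the pairs which form $S$, since $\si=\theta\al_{|S}$. Every such choice gives a covered map: the triple is connected because $\theta(x)\in\{\si(x),\si\al(x)\}$ for all $x$. The number of choices is $(2n-1)!!\,2^n=(2n)!/n!$.
\end{proof}

\begin{lemma}\label{lem:bip}
Let $\kappa$ be a cyclic permutation of a set $E$ with $n+1$ elements, and let $*\in E$. Then $w\mapsto(E,w,w^{-1}\kappa)$, with root $*$, is a bijection from the permutations of $E$ to the bipartite unicellular maps with $n+1$ edges. In particular there are $(n+1)!$ such maps.
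\end{lemma}

\begin{proof}
The edges of such a map can be labelled by $E$ in exactly one way so that the root is $*$ and $wb=\kappa$. Conversely, any $w,b$ with $wb=\kappa$ act transitively and define a map with one face.
\end{proof}

\section{The bijection.}\label{sec:bij}

We recall the two steps of the construction of~\cite[Section~4]{BC}.

\titre{Step 1: Orientation $\Delta$.} Let $(M,S)$ be a covered map. Its \emph{tour} orders the set $X$ by
\[
\theta(*)\prec\theta^2(*)\prec\cdots\prec\theta^{2n}(*)\prec *.
\]

\begin{definition}\label{def:Delta}
The oriented map $\Delta(M,S)=(M,(I,O))$ is given by the following rule. In an edge $\{h,h'\}$ with $h\prec h'$, the outgoing half-edge is $h$ if the edge is in $S$, and $h'$ otherwise.
\end{definition}

\titre{Step 2: Unfolding $\Lambda$.} For any oriented map $(M,(I,O))$, set
\[
\pi_\circ=\si_{|I'},\qquad \pi_\bullet=\phi_{|O'},\qquad \tau=\si\pi_\circ^{-1}.
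\]
Thus $\tau$ agrees with $\si$ on $O$. Its cycles are obtained by cutting those of $\si$ just after each element of $I'$.

\begin{definition}\label{def:Lambda}
We set $\Lambda(M,(I,O))=(A,B)$, where
\[
A=(X,\tau,\al),\qquad B=(I',\,\pi_\circ,\,\al\pi_\bullet^{-1}\al),
\]
and the root edge of the \emph{mobile} $B$ is $*$. The oriented map is \emph{left-connected} if $A$ is connected.
\end{definition}

\begin{thm}[{\cite[Theorem~4.4]{BC}}]\label{thm:main}
For all $n,g\geq0$, the mapping $\Psi=\Lambda\circ\Delta$ is a bijection from the covered maps $(M,S)$ of genus $g$ with $n$ edges to the pairs $(A,B)$, where $A$ is a plane tree with $n$ edges and $B$ is a bipartite unicellular map of genus $g$ with $n+1$ edges. The map $B$ has $v(M)$ white vertices and $f(M)$ black vertices.
\end{thm}

\titre{Remark on notation.} In~\cite{BC} the arrow is represented by two extra half-edges $i$ and $o$. Up to a fixed point, the permutations $\si',\phi',\tau'$ there are our $\si,\phi,\tau$, with $*$ read as $i,o,i$ respectively. The mobile is described there on the half-edges $(I\cup\{i\})\uplus(O\cup\{o\})$ by the vertex-permutation $\pi_\circ\pi_\bullet^{-1}$. Naming each of its edges after its white half gives our $B$, so the mapping $\Psi$ is the same. Left-connectedness is defined in~\cite{BC} by means of paths, and we check at the end of the paper that the two definitions agree.

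\titre{Example.} Take $\theta=(1,2,3,4,5,6,*)$, $\al=(1,4)(2,5)(3,6)$ and $S=\{2,5\}$. Then $\si=(1,2,6,*)(3,4,5)$ and $\phi=(1,5,6,4,2,3,*)$, so $M$ has genus $1$. Step~1 gives $O=\{2,4,6\}$. Step~2 gives the tree with $\tau=(2,6,*)(4,5)(1)(3)$ and the mobile with $w=(1,*)(3,5)$ and $b=(5,1,3,*)$. Its only face is $wb=(3,1,5,*)$.

\section{Enumerative corollaries}\label{sec:enum}

This section is not used in the proof. Let $C^{v,f}(n)$ be the number of covered maps with $n$ edges, $v$ vertices and $f$ faces. Let $B^{v,f}(n)$ count the bipartite unicellular maps with $n$ edges, $v$ white and $f$ black vertices, and let $U^v(n)$ count the unicellular maps with $n$ edges and $v$ vertices.

\begin{cor}[\cite{BC}]
For all $n\geq0$ and $v,f\geq1$,
\[
\Cat(n)\,B^{v,f}(n+1)=C^{v,f}(n)=\sum_{k=0}^n\binom{2n}{2k}U^v(k)\,U^f(n-k).
\]
\end{cor}

\begin{proof}
The first equality is given by Theorem~\ref{thm:main}. For the second, fix $\theta$ as in the proof of Lemma~\ref{lem:covered}, and fix a set $S$ of size $2k$. The matchings of $S$ give each unicellular map with $k$ edges once as the submap, and the submap has $v(M)$ vertices. Since $\si=\theta\al_{|S}$ and $\phi=\theta\al_{|H\setminus S}$, the same argument applies to the matchings of $H\setminus S$, with $f(M)$ in place of $v(M)$.
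\end{proof}

This is the identity from which Bernardi and Chapuy deduce that the formulas of Harer--Zagier and of Jackson are equivalent.

\section{Proofs and inverse bijection.}\label{sec:proofs}

\subsection{The orientation step.}

\begin{prop}\label{prop:orient}
The mapping $\Delta$ is injective, and its values are left-connected.
\end{prop}

\begin{proof}
To recover $S$ from the oriented map, replay the tour from $\theta(*)=\si(*)$. On reaching a half-edge $h$ whose edge has not been met before, we know that $h\in S$ if and only if $h\in O$. So at each step we know whether the current half-edge $h$ is in $S$, and hence we know $\theta(h)$. The tour meets every edge, so it determines $S$.

Now let $\{h,h'\}$ be an edge with $h\prec h'$, and let $x$ be its outgoing half. In both cases of Definition~\ref{def:Delta} we have $\al_{|S}(x)=h'$. Therefore
\[
\tau(x)=\si(x)=\theta\al_{|S}(x)=\theta(h')\succ h'\succ h.
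\]
Thus every half-edge is connected in $A$ to a later element of $X$, and so to the last element $*$.
\end{proof}

\subsection{The unfolding step.}

\begin{prop}\label{prop:unfold}
Let $(M,(I,O))$ be a left-connected map with $n$ edges. Then $A$ is a plane tree, oriented away from its root by $(I,O)$, and $B$ is a bipartite unicellular map of genus $g(M)$ with $n+1$ edges, $v(M)$ white vertices and $f(M)$ black vertices. Moreover, $\Lambda$ is injective on left-connected maps.
\end{prop}

\begin{proof}
\emph{The tree.} By Lemma~\ref{lem:restrict}, $\tau_{|I'}=\si_{|I'}\pi_\circ^{-1}$ is the identity. So the $n+1$ elements of $I'$ lie in distinct vertices of $A$. Since $A$ is connected, Euler's formula gives $v(A)+f(A)=n+2-2g(A)$, which forces $v(A)=n+1$, $f(A)=1$ and $g(A)=0$. Hence $A$ is a plane tree, and each of its vertices contains exactly one element of $I'$. By induction on the distance to the root-vertex, which contains $*$, all edges point away from the root.

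\emph{The mobile.} The face-permutation $\varphi=\tau\al$ of the tree is cyclic, and
\[
\si=\tau\cdot\pi_\circ,\qquad \phi=\si\al=\varphi\cdot\al\pi_\circ\al.
\]
The second factors fix every element outside $I'$ and outside $O'$ respectively, so Lemma~\ref{lem:restrict} applies to both products. Every cycle of $\tau$ meets $I'$ and the only cycle of $\varphi$ meets $O'$, so the same holds for the cycles of $\si$ and of $\phi$. Hence $\pi_\circ$ has $v(M)$ cycles on $I'$ and $\pi_\bullet$ has $f(M)$ cycles on $O'$. The lemma also gives $\pi_\bullet=\varphi_{|O'}\cdot\al\pi_\circ\al$, that is,
\begin{equation}\label{eq:mobile}
B=(I',\,\pi_\circ,\,\pi_\circ^{-1}\kappa),\qquad\text{where }\kappa=\al\,(\varphi_{|O'})^{-1}\al.
\end{equation}
The permutation $\kappa$ of $I'$ is cyclic because $\varphi$ is, so $B$ is a bipartite unicellular map. Its Euler characteristic is $v(M)+f(M)-(n+1)+1=2-2g(M)$, so its genus is $g(M)$.

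\emph{Injectivity.} Fix a labelling $(X,\tau,\al)$ of the tree $A$. It determines the orientation $(I,O)$, and hence $\kappa$. By~\eqref{eq:mobile} and Lemma~\ref{lem:bip}, the unlabelled map $B$ then determines $\pi_\circ$. Finally $\si=\tau\pi_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:orient} and~\ref{prop:unfold}, $\Psi$ is an injection from the covered maps with $n$ edges to the pairs consisting of a plane tree with $n$ edges and a bipartite unicellular map with $n+1$ edges. By Lemmas~\ref{lem:covered} and~\ref{lem:bip}, these two sets have the same size:
\[
\frac{(2n)!}{n!}=\Cat(n)\,(n+1)!\,.
\]
So $\Psi$ is a bijection. By Proposition~\ref{prop:unfold} it preserves the genus, so it restricts to a bijection in each genus, and $B$ has the stated numbers of vertices.
\end{proof}

\subsection{The inverse bijection.}

The two injectivity proofs describe $\Psi^{-1}$. Given $(A,B)$, orient $A$ away from its root and compute $\kappa$. Label the edges of $B$ by $I'$ so that the root is $*$ and $wb=\kappa$. Set $\si=\tau w$, and replay the tour to find $S$. This procedure needs no further verification, since every pair is now known to come from a covered map.

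\titre{Remark on left-connected maps.} Since $\Lambda\circ\Delta$ is bijective and $\Lambda$ is injective on left-connected maps, each step is a bijection. In particular, the image of $\Delta$ is the set of all left-connected maps, which is Theorem~4.2 of~\cite{BC}.

The definition used there is that every ingoing half-edge is the last term of a \emph{left-path}. In our notation, this is a sequence $h_1,\ldots,h_k$ in $I$ such that, with $h_0=*$, each $h_{j-1}$ is the first element of $I'$ after $\al(h_j)$ in its cycle of $\si$. By the description of $\tau$ in Step~2, this says that $\al(h_j)$ and $h_{j-1}$ lie in the same vertex of $A$. So the left-paths are the directed paths of $A$ starting at its root-vertex. If they reach every edge, then $A$ is connected. The converse holds by Proposition~\ref{prop:unfold}.

\end{document}
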